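\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\D}{\mathbf{L}}
\newcommand{\Dh}{\widehat{\mathbf{L}}}
\newcommand{\Ds}{\mathbf{L}_\sigma}
\newcommand{\DT}{\mathbf{L}^{\mathrm T}_\sigma}
\newcommand{\Dp}{\mathbf{L}'_\mu}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\St}{\widetilde\Sigma}
\newcommand{\ext}{\mathrm d}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Anomalies from Green's formula]{Volume and Area Anomalies of
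Embedded Manifolds with Boundary from Green's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arias, Gover and Waldron expressed the volume anomaly of a region bounded
by an asymptotically minimal hypersurface, for a singular Yamabe metric,
through explicit holographic formul\ae\ for an extrinsic $Q$-curvature and
its boundary transgression. We give a short proof of their theorem in all
dimensions. In the scale of the singular metric, the operators in these
formul\ae\ are, up to negligible errors, two shifted Laplacians and a
normal derivative. The theorem then follows by comparing logarithmic terms
in Green's formula. The same argument gives the area anomaly and all volume
and area divergences. It uses no distributions and treats all conformal
weights alike.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The integral of Branson's $Q$-curvature~\cite{Branson} over a closed
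manifold of even dimension is a conformal invariant. It is a multiple of
the logarithmic coefficient in the volume expansion of a
Poincar\'e--Einstein metric~\cite{GZ,FG}. For singular Yamabe metrics this
coefficient is a higher Willmore energy of an embedded hypersurface, and is
the integral of an extrinsic $Q$-curvature~\cite{Graham,GWvol}. If the
hypersurface has a boundary, invariance requires an additional term like
the $T$-curvature of Chang and Qing~\cite{CQ}. Gover and Waldron showed
that such a transgression exists~\cite{GWbdy}, and Arias, Gover and Waldron
found a formula for it in every dimension~\cite{AGW}. Our purpose is to
give an elementary proof of that formula.

The data are a conformal manifold $(M,\cc)$ of dimension $d\geq3$, a
cooriented hypersurface $\Sigma$, and a compact domain $\St\subset\Sigma$
with smooth boundary $\Lambda$. Thus we have embeddings
\[
\Lambda\hookrightarrow\Sigma\hookrightarrow(M,\cc)\,.
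\]
Let $D$ be a compact region on the positive side of $\Sigma$, bounded by
$\St$ and by a second hypersurface $\Xi$ that meets $\Sigma$ transversally
along $\partial\Xi=\Lambda$. Let $\sigma$ and $\mu$ be defining densities
for $\Sigma$ and $\Xi$, both positive inside $D$. We ask that $\sigma$ be
\emph{unit}, which means that the singular metric $g^o=\sigma^{-2}g$ has
scalar curvature
\[
Sc^{g^o}=-d(d-1)+\cO(\sigma^d)\,.
\]
We ask that $\mu$ be \emph{minimal unit}. This means that $\mu$ is unit and
that the mean curvature of $\Xi$ with respect to $g^o$ obeys
\[
H=\cO(\sigma^{d-1})\,.
\]

A \emph{regulator} is a positive density $\tau$ of weight one, or
equivalently a metric in $\cc$. The parts $D_\varepsilon$ and
$\Xi_\varepsilon$ of $D$ and $\Xi$ where $\sigma/\tau\geq\varepsilon$ have
$g^o$-volume and $g^o$-area
\begin{equation}\label{expansions}
\begin{split}
\Vol_\varepsilon&=\sum_{k=1}^{d-1}\frac{v_k}{\varepsilon^k}
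 +\cV\log\varepsilon+\Vol_{\rm ren}+\cO(\varepsilon)\,,\\
\Area_\varepsilon&=\sum_{k=1}^{d-2}\frac{a_k}{\varepsilon^k}
 +\cA\log\varepsilon+\Area_{\rm ren}+\cO(\varepsilon)\,.
\end{split}
\end{equation}
The numbers $\cV$ and $\cA$ are the \emph{anomalies}. The main theorem
is~\cite[Theorem~1.1]{AGW}. It involves the Laplace--Robin operator $\Ds$
and two variants $\Dp$ and $\DT$, whose definitions are recalled in
Section~\ref{sec:operators}.

\begin{theorem}[Arias--Gover--Waldron]\label{thm:V}
The volume anomaly is independent of the regulator, and is determined by
the conformal embeddings
$\Lambda\hookrightarrow\Sigma\hookrightarrow(M,\cc)$. For every regulator
$\tau$,
\[
\cV=\frac{(-1)^{d-1}}{(d-1)!}
\left[\frac1{(d-2)!}\int_{\St}Q^\tau
+\frac1{(d-3)!}\int_\Lambda T^\tau\right],
\]
where
\[
Q^\tau=\Ds^{d-1}\log\tau\,\Big|_\Sigma\,,\qquad
T^\tau=\sum_{j=0}^{d-3}(\DT)^j\,\Dp\,\Ds^{d-3-j}\log\tau\,\Big|_\Lambda\,.
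\]
The density $Q^\tau$ is locally determined by $\tau$ and
$\Sigma\hookrightarrow(M,\cc)$. The density $T^\tau$ is locally determined
by $\tau$ and $\Lambda\hookrightarrow\Sigma\hookrightarrow(M,\cc)$.
\end{theorem}

Its companion for areas,~\cite[Theorem~1.2]{AGW}, comes out of the same
argument.

\begin{theorem}[Arias--Gover--Waldron]\label{thm:A}
The area anomaly is independent of the regulator, and is determined by the
same embeddings. For every regulator $\tau$,
\[
\cA=\frac{(-1)^{d-2}}{(d-2)!\,(d-3)!}\int_\Lambda Q^\tau_\Lambda\,,
\qquad Q^\tau_\Lambda=(\DT)^{d-2}\log\tau\,\Big|_\Lambda\,,
\]
and $Q_\Lambda^\tau$ is locally determined by $\tau$ and the embeddings.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:V} that we know is the original
one. It writes the anomaly as an integral of the distribution
$\theta(\mu)\delta^{(d-1)}(\sigma)$ and removes the derivatives by means of
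generalized Leibniz rules. Separate computations are needed at the weights
$1-\frac d2$ and $2-\frac d2$, where the operators have apparent poles, and
again to introduce $\log\tau$.

We work with $g^o$ throughout. In this scale, and up to negligible errors,
$\Ds$ and $\DT$ are shifted Laplacians of $D$ and $\Xi$, while $\Dp$ is a
multiple of the derivative along the inward normal $\nu$ of $\Xi$. Green's
formula reads
\[
-\int_{D_\varepsilon}\Delta^o u=\int_{\Xi_\varepsilon}\nabla_\nu u
+\text{flux through the cut-off}\,,
\]
and the flux has no $\log\varepsilon$ term. So each application of $\Ds$
multiplies the logarithmic coefficient by a known constant and adds one
term on $\Xi$. Green's formula on $\Xi$ turns these terms into the
integrals of the $d-2$ summands of $T^\tau$.

Several ingredients have precedents. Fefferman and Graham~\cite{FG} used
Green's formula to identify the anomaly for a closed conformal infinity.
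For closed $\Sigma$, the results of~\cite{GWvol} were revisited through the
Laplacian of $g^o$ by Juhl and {\O}rsted~\cite{JO} and by Chang, McKeown
and Yang~\cite{CMY}. The known identity~\eqref{exactL} below is central
to~\cite{JO}, which is the closest earlier treatment. Case, Khaitan, Lin,
Tyrrell and Yuan~\cite{CKLTY} compute finite parts of curvature integrals
by applying products of shifted Laplacians and discarding divergences; see
also~\cite{CKLTY2} for minimal submanifolds. Our recursion is an analog of
theirs for logarithmic coefficients. The induced Laplacian of a minimal
submanifold is used to define $Q$-curvatures in~\cite{CGK}. Finally, $\DT$
is already evaluated in the singular scale in~\cite[Section~5.2]{AGW}, in
order to prove a commutation relation. What we add is the observation that
this evaluation, together with the $\Xi$-term in Green's formula, accounts
for the whole transgression.

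Section~\ref{sec:scale} computes the operators, and
Section~\ref{sec:minimal} shows that the curvatures depend only on the
stated data. The recursion is derived in Section~\ref{sec:green}, and the
theorems are proved in Section~\ref{sec:anomalies}. From~\cite{AGW} we take
only definitions. Beyond basic Riemannian geometry, the one fact we quote
is the conformal invariance of the Laplace--Robin operator.

\subsection{Conventions}
Metrics are Riemannian, $\Delta=\Div\nabla$, and $J=Sc/(2(d-1))$. Smooth
objects on $D$ or $\Xi$ are smooth up to the boundary, and $\cO(\sigma^k)$
means $\sigma^k$ times a smooth quantity. The Laplacians of $g^o$ and of
the metric it induces on $\Xi$ are $\Delta^o$ and $\Delta^o_\Xi$. The
$g^o$-unit normal $\nu$ of $\Xi$ points into $D$, and $(d-1)H$ is its
tangential divergence. Empty sums are zero and empty products are one.

\section{The Singular Scale}\label{sec:scale}

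\subsection{Densities}
A density $f$ of weight $w$ is represented by a function for each
$g\in\cc$, and this function is multiplied by $\Omega^w$ when $g$ is
replaced by $\Omega^2g$. We use the same letter for a density and its
representative. Densities of weight $1-d$ and $2-d$ have invariant
integrals over $\St$ and $\Lambda$, respectively. A defining density is a
density of weight one represented by a defining function.

Away from $\Sigma$ the metric $g^o$ belongs to $\cc$. The representatives
of $f$ and of $\lambda=\log\tau$ in this scale are
\[
f^o=\sigma^{-w}f\,,\qquad \lambda^o=-\log(\sigma/\tau)\,.
\]
In particular, if $f$ has weight $-k$ for an integer $k\geq0$, then $f^o$
is a smooth function of order $\cO(\sigma^k)$.

\subsection{The Laplace--Robin operators}\label{sec:operators}
Let $\alpha$ have weight one, and choose $g\in\cc$. Put
$\rho_\alpha=-\frac1d(\Delta+J)\alpha$ and, on densities of weight $w$,
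\begin{equation}\label{defL}
R_\alpha f=g(\nabla\alpha,\nabla f)+w\rho_\alpha f\,,\qquad
\D_\alpha f=(d+2w-2)R_\alpha f-\alpha(\Delta+wJ)f\,.
\end{equation}
In compositions, both outputs are assigned weight $w-1$. The
\emph{Laplace--Robin operator} $\D_\alpha$ is conformally invariant as a
map from weight $w$ to weight $w-1$, for every $\alpha$ and
$w$~\cite{GW}. For $w\neq1-\frac d2$ write
$\Dh_\alpha=\D_\alpha/(d+2w-2)$. We obtain invariant densities
\[
\cS_\alpha:=\Dh_\alpha\alpha=|\nabla\alpha|^2+2\alpha\rho_\alpha\,,\qquad
C:=\Dh_\mu\Dh_\sigma\mu
=\Dh_\mu\big(g(\nabla\sigma,\nabla\mu)+\sigma\rho_\mu+\mu\rho_\sigma\big)
\]
of weights $0$ and $-1$. Evaluating in the scale $g^o$ gives
$Sc^{g^o}=-d(d-1)\cS_\sigma$. The unit conditions are therefore
$\cS_\sigma=1+\cO(\sigma^d)$ and $\cS_\mu=1+\cO(\mu^d)$.

At generic weights, the other two operators are defined
in~\cite[Section~5.2]{AGW} by
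\[
\Dp=(d+w-2)\Dh_\mu\,,\qquad
\DT=(d+2w-3)\Dh_\sigma-wC+\sigma\Dh_\mu^2\,.
\]
Along $\Xi$ we have $\mu=0$ and $|\nabla\mu|=1$, so there $\Dh_\mu=R_\mu$
and
\[
\Dh_\mu^2=R_\mu\Dh_\mu=R_\mu^2-\frac{\Delta+wJ}{d+2w-2}\,.
\]
Since $(d+2w-3)\Dh_\sigma=\Ds-\Dh_\sigma$, the denominators cancel:
\begin{equation}\label{uniform}
\Dp=(d+w-2)R_\mu\,,\qquad
\DT=\Ds-R_\sigma-wC+\sigma R_\mu^2\qquad\text{along }\Xi\,.
\end{equation}
These expressions are polynomial in $w$. Hence they, and $R_\mu$, are
invariant along $\Xi$ at every weight.

They also agree with the special definitions made in~\cite{AGW} at the
exceptional weights. At $w=1-\frac d2$ those definitions
are~\eqref{uniform} itself. At $w=2-\frac d2$ the definition is
$\DT=\Dh_\sigma-wC+\sigma R_\mu\Dh_\mu$, to which the computation above
applies. We shall use only~\eqref{uniform}, so in a composition the output
of $\Dp$ or $\DT$ may be extended smoothly off $\Xi$ in any way.

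Each operator $P$ above annihilates the weight zero density $1$. Its action
on logarithms is
\begin{equation}\label{deflog}
P\log\tau=\frac{\partial}{\partial w}\Big|_{w=0}P(\tau^w)\,.
\end{equation}
For $\lambda=\log\tau$ this gives
$R_\alpha\lambda=g(\nabla\alpha,\nabla\lambda)+\rho_\alpha$ and
$\D_\alpha\lambda=(d-2)R_\alpha\lambda-\alpha(\Delta\lambda+J)$. Along
$\Xi$ it gives $\Dp\lambda=(d-2)R_\mu\lambda$ and
$\DT\lambda=(d-3)\Dh_\sigma\lambda-C+\sigma R_\mu\Dh_\mu\lambda$. These are
the definitions of~\cite{AGW}, including the case $d=4$.

\subsection{Shifted Laplacians}
We now express the operators in terms of $g^o$.

\begin{lemma}\label{lem:exact}
Let $f$ have any weight $w$, and put $u=f^o$. On $D\setminus\St$,
\begin{equation}\label{exactL}
(\Ds f)^o=-\Delta^ou+w(d+w-1)\cS_\sigma u\,.
\end{equation}
On $\Xi\setminus\Lambda$,
\begin{align*}
(R_\mu f)^o&=\nabla_\nu u-wHu\,,\\
(\DT f)^o&=-\Delta^o_\Xi u+w(d+w-2)\cS_\sigma u
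-(d+2w-3)H\nabla_\nu u+w(w-1)H^2u\,.
\end{align*}
\end{lemma}

\begin{proof}
By invariance we may compute with $g=g^o$. Then $\sigma=1$ and
$\rho_\sigma=-J/d=\frac12\cS_\sigma$. Thus $R_\sigma=\frac w2\cS_\sigma$,
and~\eqref{defL} becomes~\eqref{exactL}.

Write $m=\nabla\mu$ and $\rho=\rho_\mu$, so that
$|m|^2=1-2\mu\rho+\cO(\mu^2)$. Along $\Xi$,
\[
m=\nu\,,\qquad \nabla_mm=\tfrac12\nabla|m|^2=-\rho m\,,\qquad
\Div m=-d\rho\,.
\]
Hence $(d-1)H=\Div m-g(\nabla_mm,m)=-(d-1)\rho$. So $\rho=-H$ along $\Xi$,
which gives the formula for $R_\mu$. Moreover, along $\Xi$,
\begin{align*}
\Delta^o u&=\Delta^o_\Xi u+\Hess u(m,m)+(d-1)H\nabla_mu
 =\Delta^o_\Xi u+\nabla_m\nabla_mu+(d-2)H\nabla_mu\,,\\
R_\mu^2u&=\big(\nabla_m+(w-1)\rho\big)(\nabla_m+w\rho)u\\
 &=\nabla_m\nabla_mu-(2w-1)H\nabla_mu+w(\nabla_m\rho)u+w(w-1)H^2u\,,\\
C&=\nabla_m\big(\rho+\tfrac12\mu\cS_\sigma\big)
 =\nabla_m\rho+\tfrac12\cS_\sigma\,.
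\end{align*}
Substitute these and~\eqref{exactL} into~\eqref{uniform}. The terms in
$\nabla_m\nabla_mu$ and $\nabla_m\rho$ cancel, leaving the stated formula.
\end{proof}

\begin{corollary}\label{cor:shift}
Let $f$ have weight $-k$, for an integer $k\geq1$, and let $\lambda$ be the
logarithm of any regulator. On $D$, modulo $\cO(\sigma^d)$,
\[
(\Ds f)^o\equiv-\Delta^of^o-k(d-1-k)f^o\,,\qquad
(\Ds\lambda)^o\equiv-\Delta^o\lambda^o+d-1\,.
\]
On $\Xi$, modulo $\cO(\sigma^{d-1})$,
\begin{align*}
(R_\mu f)^o&\equiv\nabla_\nu f^o\,,&
(R_\mu\lambda)^o&\equiv\nabla_\nu\lambda^o\,,\\
(\DT f)^o&\equiv-\Delta^o_\Xi f^o-k(d-2-k)f^o\,,&
(\DT\lambda)^o&\equiv-\Delta^o_\Xi\lambda^o+d-2\,.
\end{align*}
\end{corollary}

\begin{proof}
In Lemma~\ref{lem:exact}, either set $w=-k$, or take $u=e^{w\lambda^o}$ and
differentiate at $w=0$ as in~\eqref{deflog}. Since $\nu$ is $\sigma$ times
a smooth vector field, $\nabla_\nu f^o$ and $\nabla_\nu\lambda^o$ are
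smooth. Now use $\cS_\sigma=1+\cO(\sigma^d)$ and $H=\cO(\sigma^{d-1})$.
\end{proof}

\section{Minimal Hypersurfaces and Locality}\label{sec:minimal}

Fix a regulator $\tau$, and let $g$ be the metric in which $\tau=1$. Let
$r$ be the signed distance to $\Sigma$, positive in $D$. Near $\Lambda$ in
$\Sigma$, let $y$ be the signed distance to $\Lambda$, positive in $\St$,
and let $z$ denote coordinates of the nearest point of $\Lambda$. Extend
$y$ and $z$ to be constant along the geodesics normal to $\Sigma$. By
transversality, near $\Lambda$ the hypersurface $\Xi$ is a graph
$y=\varphi(r,z)$ with $\varphi(0,z)=0$.

The next lemma is the usual power series argument;
compare~\cite{ACF,GrW} and~\cite[Section~3]{AGW}.

\begin{lemma}\label{lem:formal}
Unit and minimal unit defining densities $\sigma$ and $\mu$ exist. The
Taylor coefficients in $r$ of $\sigma/r$ and of $\varphi$, in degrees less
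than $d$, are unique and are given by universal expressions in finitely
many derivatives of $g$ in these coordinates. Moreover, $\Xi$ meets
$\Sigma$ orthogonally.
\end{lemma}

\begin{proof}
The condition $\cS_\sigma|_\Sigma=1$ says that $\sigma=r+\cO(r^2)$. Adding
$ar^{k+1}$ to such a $\sigma$, with $a$ smooth and $k\geq1$, changes
$\cS_\sigma=|\nabla\sigma|^2-\frac2d\sigma(\Delta+J)\sigma$ by
\[
\tfrac2d(k+1)(d-k)\,ar^k+\cO(r^{k+1})\,.
\]
The numerical factor is nonzero for $k\leq d-1$. So
$\cS_\sigma=1+\cO(r^d)$ can be solved, and it successively fixes the
coefficients of $r^2,\dots,r^d$ in $\sigma$.

Next put $\hat m=\nabla(y-\varphi)/|\nabla(y-\varphi)|$. Then
$\nu=\sigma\hat m$, and
\[
(d-1)H=\sigma\Div\hat m-(d-1)\nabla_{\hat m}\sigma\,.
\]
The freedom in $\sigma$ changes this only by $\cO(r^d)$. At $r=0$, $H$
vanishes exactly when $\partial_r\varphi=0$, that is, when the intersection
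is orthogonal. Suppose then that $\varphi=\cO(r^2)$. Adding $a(r,z)r^{k+1}$
to $\varphi$, with $k\geq1$, changes $\hat m$ by
$-(k+1)ar^k\partial_r+\cO(r^{k+1})$ and moves the point of evaluation by
$\cO(r^{k+1})$. It therefore changes $(d-1)H$ by
\[
(k+1)(d-1-k)\,ar^k+\cO(r^{k+1})\,.
\]
So $H=\cO(r^{d-1})$ can be solved, and it successively fixes the
coefficients of $r^2,\dots,r^{d-1}$ in $\varphi$. Away from $\Lambda$ there
is no condition, and $\Xi$ may be closed off arbitrarily. The first
paragraph, applied to $\Xi$, now supplies $\mu$.
\end{proof}

We shall need the coordinate formula for the Laplacian of a metric
$r^{-2}\gamma$ in dimension $N$, where $\gamma$ is smooth and $r$ is one of
the coordinates:
\begin{equation}\label{zeroLap}
\Delta^{r^{-2}\gamma}u=\frac1{\sqrt{\det\gamma}}
\big(r\partial_a-(N-1)\delta_a^r\big)
\big(\sqrt{\det\gamma}\;\gamma^{ab}\,r\partial_bu\big)\,.
\end{equation}
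It applies to both $\Delta^o$ and $\Delta^o_\Xi$.

\begin{proposition}\label{prop:local}
The densities $Q^\tau$, $T^\tau$ and $Q^\tau_\Lambda$ do not depend on the
choice of $\sigma$, $\Xi$, $\mu$ or the extensions off $\Xi$. They are
locally determined by the data listed in Theorems~\ref{thm:V}
and~\ref{thm:A}.
\end{proposition}

\begin{proof}
Call a smooth function on $D$ or $\Xi$ \emph{known to order $\ell$} if its
Taylor coefficients in $r$ of degree less than $\ell$ are universal
expressions as in Lemma~\ref{lem:formal}. On $\Xi$ we use the coordinates
$(r,z)$. The operators $r\partial_a$ preserve this property. So does
restriction to $\Xi$ when $\ell\leq d$, since $\varphi$ is known to order
$d$.

Let $\lambda=\log\tau$, so that $\lambda^o=-\log r-\log(\sigma/r)$. The
metric $\gamma=r^2g^o$ and the functions $r\partial_a\lambda^o$ are known
to order $d$. The metric that $\gamma$ induces on $\Xi$ and the
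$\gamma$-unit normal $\nu/r$ involve one derivative of $\varphi$, so they
are known to order $d-1$. By~\eqref{zeroLap}, Corollary~\ref{cor:shift} and
induction, $(\Ds^k\lambda)^o$ is known to order $d$ for all $k\geq1$. For
the same reasons, on $\Xi$ the functions
\[
\big((\DT)^j\Dp\Ds^k\lambda\big)^o\quad\text{and}\quad
\big((\DT)^{j+1}\lambda\big)^o\qquad(j,k\geq0)
\]
are known to order $d-1$.

The value at $r=0$ of a density $f$ of weight $-k$ is the coefficient of
$r^k$ in $f^o$. Here $k=d-1$ for $Q^\tau$, and $k=d-2$ for $T^\tau$ and
$Q^\tau_\Lambda$, so these coefficients are all known. The construction of
$Q^\tau$ does not involve $\Lambda$.
\end{proof}

\section{Regulated Integrals}\label{sec:green}

\subsection{The logarithmic coefficient}
Keep $\tau$ and $g$ as above, and put $x=\sigma/\tau$. By transversality
there is a vector field $X$ near $\St$, tangent to $\Xi$, with $Xx=1$. Its
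flow identifies a collar of $\St$ in $D$ with $[0,\delta]\times\St$, and
the part of $\Xi$ in this collar with $[0,\delta]\times\Lambda$. Hence
integrals of smooth quantities over the level sets of $x$ depend smoothly
on $x\in[0,\delta]$. For $u\in C^\infty(D)$ the coarea formula gives
\[
\int_{D_\varepsilon}u\,\ext V_{g^o}
=\text{const}+\int_\varepsilon^\delta\frac{F(t)}{t^d}\,\ext t\,,\qquad
F(t)=\int_{D\cap\{x=t\}}\frac{u}{|\nabla x|_g}\,\ext A_g\,.
\]
In terms of the Taylor coefficients $F_i$ of $F$, this equals
\begin{equation}\label{taylor}
\sum_{k=1}^{d-1}\frac{F_{d-1-k}}{k\,\varepsilon^k}
-F_{d-1}\log\varepsilon+\text{const}+\cO(\varepsilon)\,.
\end{equation}
The same holds on $\Xi$ with $d-1$ in place of $d$. This
proves~\eqref{expansions}.

Let $\cV[u]$ and $\cA[u]$ be the coefficients of $\log\varepsilon$ in the
$g^o$-integrals of $u$ over $D_\varepsilon$ and $\Xi_\varepsilon$. For a
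density of nonpositive integer weight put $\cV[f]=\cV[f^o]$ and
$\cA[f]=\cA[f^o]$. The anomalies are $\cV=\cV[1]$ and $\cA=\cA[1]$.

Multiplying $u$ by $x^k$ multiplies $F$ by $t^k$. Therefore
\begin{equation}\label{negligible}
\cV[\cO(\sigma^d)]=0\,,\qquad \cA[\cO(\sigma^{d-1})]=0\,.
\end{equation}
Also $|\nabla x|_g=1$ along $\Sigma$, and by orthogonality the gradient of
$x|_\Xi$ has length one along $\Lambda$. Therefore
\begin{equation}\label{top}
\cV[f]=-\int_{\St}f\quad\text{in weight }1-d\,,\qquad
\cA[f]=-\int_\Lambda f\quad\text{in weight }2-d\,.
\end{equation}

\subsection{Green's formula}
The following recursion is the heart of the proof.

\begin{proposition}\label{prop:rec}
Let $f$ have weight $-k$, for an integer $k\geq1$. Let $\lambda$ be the
logarithm of any regulator, not necessarily the one defining the cut-off.
Then
\begin{align}
\cV[\Ds f]-\cA[R_\mu f]&=-k(d-1-k)\,\cV[f]\,,&
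\cA[\DT f]&=-k(d-2-k)\,\cA[f]\,,\label{rec}\\
\cV[\Ds\lambda]-\cA[R_\mu\lambda]&=(d-1)\,\cV\,,&
\cA[\DT\lambda]&=(d-2)\,\cA\,.\label{reclog}
\end{align}
\end{proposition}

\begin{proof}
Let $u$ be $f^o$ or $\lambda^o$. In both cases $x\,\ext u$ is smooth. Hence
so is $\nabla_\nu u$, and by~\eqref{zeroLap} so are $\Delta^ou$ and
$\Delta^o_\Xi u$. The divergence theorem on $D_\varepsilon$ gives
\[
-\int_{D_\varepsilon}\Delta^ou\,\ext V_{g^o}
=\int_{\Xi_\varepsilon}\nabla_\nu u\,\ext A_{g^o}
+\varepsilon^{1-d}\int_{D\cap\{x=\varepsilon\}}
\frac{g(\nabla x,x\nabla u)}{|\nabla x|_g}\,\ext A_g\,.
\]
The last integral is a smooth function of $\varepsilon\in[0,\delta]$, so
the last term contributes no logarithm. Likewise, the integral of
$\Delta^o_\Xi u$ over $\Xi_\varepsilon$ is a flux through
$\Xi\cap\{x=\varepsilon\}$, which is $\varepsilon^{2-d}$ times a smooth
function. Thus
\[
\cV[-\Delta^ou]=\cA[\nabla_\nu u]\,,\qquad \cA[\Delta^o_\Xi u]=0\,.
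\]
Now apply $\cV[\,\cdot\,]$ and $\cA[\,\cdot\,]$ to
Corollary~\ref{cor:shift}. The error terms drop out by~\eqref{negligible}.
\end{proof}

\section{Holographic Formul\ae}

Iterating~\eqref{rec} produces the constants
\begin{align*}
p_k&=\prod_{i=k}^{d-2}\big(-i(d-1-i)\big)
=(-1)^{d-1-k}\,\frac{(d-2)!\,(d-1-k)!}{(k-1)!}&&(1\leq k\leq d-1)\,,\\
q_k&=\prod_{i=k}^{d-3}\big(-i(d-2-i)\big)
=(-1)^{d-2-k}\,\frac{(d-3)!\,(d-2-k)!}{(k-1)!}&&(1\leq k\leq d-2)\,.
\end{align*}
They satisfy $p_{k+1}=-(d-2)(d-2-k)\,q_{k+1}$ for $0\leq k\leq d-3$.

\subsection{Divergences}
For $f$ of weight $-k$, with $1\leq k\leq d-1$, set
\[
\Phi(f)=\int_{\St}\Ds^{d-1-k}f
+(d-2)\sum_{j=0}^{d-3-k}\int_\Lambda(\DT)^j\,\Dp\,\Ds^{d-3-k-j}f\,.
\]

\begin{proposition}\label{prop:iterate}
If $f$ has weight $-k$, then
\begin{align}
\int_\Lambda(\DT)^{d-2-k}f&=-q_k\,\cA[f]&&(1\leq k\leq d-2)\,,
\label{itA}\\
\Phi(f)&=-p_k\,\cV[f]&&(1\leq k\leq d-1)\,.\label{itV}
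\end{align}
\end{proposition}

\begin{proof}
For~\eqref{itA}, apply the second identity in~\eqref{rec} $d-2-k$ times and
then use~\eqref{top}.

Along $\Xi$ we have $\Dp f=(d-2-k)R_\mu f$, which has weight $-k-1$. So for
$k\leq d-3$, Equation~\eqref{itA} and the relation between $p_{k+1}$ and
$q_{k+1}$ give
\begin{equation}\label{edge}
(d-2)\int_\Lambda(\DT)^{d-3-k}\,\Dp f=p_{k+1}\,\cA[R_\mu f]\,.
\end{equation}

We prove~\eqref{itV} by downward induction on $k$. The case $k=d-1$
is~\eqref{top}. For $k\leq d-2$ we have
\[
\Phi(f)=\Phi(\Ds f)+p_{k+1}\,\cA[R_\mu f]\,.
\]
Indeed, for $k\leq d-3$ this is~\eqref{edge}. For $k=d-2$ we have
$\Phi(f)=\Phi(\Ds f)$, and $\cA[R_\mu f]=0$ by~\eqref{negligible} because
$R_\mu f$ has weight $1-d$. The induction hypothesis and~\eqref{rec} now
give
\[
\Phi(f)=-p_{k+1}\big(\cV[\Ds f]-\cA[R_\mu f]\big)=-p_k\,\cV[f]\,.\qedhere
\]
\end{proof}

By~\eqref{taylor}, $v_k=-\cV[\tau^{-k}]/k$ and $a_k=-\cA[\tau^{-k}]/k$. So
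the proposition already contains the formul\ae\ for the divergences
in~\cite[Section~6.1]{AGW}:
\[
v_k=\frac{\Phi(\tau^{-k})}{k\,p_k}\,,\qquad
a_k=\frac1{k\,q_k}\int_\Lambda(\DT)^{d-2-k}\tau^{-k}\,.
\]

\subsection{Anomalies}\label{sec:anomalies}
The anomalies need one more step of the same induction.

\begin{proof}[Proof of Theorems~\ref{thm:V} and~\ref{thm:A}]
Keep the cut-off fixed. Let $\tau'$ be any regulator, and put
$\lambda=\log\tau'$. Since $\Dp\lambda=(d-2)R_\mu\lambda$ has weight $-1$,
the derivation of~\eqref{edge} also applies with $k=0$ and $f=\lambda$.
This evaluates the contribution of the summand $j=d-3$ of $T^{\tau'}$. The
other summands, together with $Q^{\tau'}$, make up $\Phi(\Ds\lambda)$.
By~\eqref{itV} and~\eqref{reclog},
\begin{align*}
\int_{\St}Q^{\tau'}+(d-2)\int_\Lambda T^{\tau'}
&=\Phi(\Ds\lambda)+p_1\,\cA[R_\mu\lambda]\\
&=-p_1\big(\cV[\Ds\lambda]-\cA[R_\mu\lambda]\big)\\
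&=(-1)^{d-1}(d-1)!\,(d-2)!\;\cV\,.
\end{align*}
Similarly, by~\eqref{itA} and~\eqref{reclog},
\[
\int_\Lambda Q^{\tau'}_\Lambda=-q_1\,\cA[\DT\lambda]
=(-1)^{d-2}(d-2)!\,(d-3)!\;\cA\,.
\]
These are the two stated formul\ae. Their left hand sides do not involve
the cut-off, so $\cV$ and $\cA$ are independent of the regulator. By
Proposition~\ref{prop:local} the integrands are local and independent of
the choices of $\sigma$, $\Xi$ and $\mu$. Hence $\cV$ and $\cA$ depend only
on the conformal embeddings.
\end{proof}

\section{Examples}

As a check on signs and constants, let $D$ be the Euclidean half ball
$\{x\geq0,\ x^2+|y|^2\leq1\}$ in $\mathbb R\times\mathbb R^{d-1}$. Take
$\tau=1$, $\sigma=x$ and $\mu=\frac12(1-x^2-|y|^2)$. Then
$\cS_\sigma=\cS_\mu=1$ and $H=0$, so Corollary~\ref{cor:shift} holds with
no error terms. We have $\Ds\log\tau=0$ and $(\Dp\log\tau)^o=(d-2)x$. Thus
$Q^\tau=0$, and only the last summand of $T^\tau$ survives. On the
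hemisphere $\Xi$,
\[
\Delta^o_\Xi x^k=-k(d-2-k)x^k-k(k+1)x^{k+2}\,.
\]

For $d=3$ we get $T^\tau=1$, and Theorem~\ref{thm:V} gives $\cV=\pi$. For
$d=5$, two applications of $\DT$ send $3x$ to $6x^3$ and then to
$-12x^3+72x^5$. So $T^\tau=-12$, and since $\Lambda=S^3$ has volume
$2\pi^2$, the theorem gives $\cV=-\pi^2/2$. These are indeed the
coefficients of $\log\varepsilon$ in the respective volumes
\[
\pi\int_\varepsilon^1\frac{1-x^2}{x^3}\,\ext x\qquad\text{and}\qquad
\frac{\pi^2}2\int_\varepsilon^1\frac{(1-x^2)^2}{x^5}\,\ext x\,.
\]

\begin{thebibliography}{99}

\bibitem{ACF}
L.~Andersson, P.~T.~Chru\'sciel and H.~Friedrich,
\emph{On the regularity of solutions to the Yamabe equation and the
existence of smooth hyperboloidal initial data for Einstein's field
equations}, Comm. Math. Phys. \textbf{149} (1992), 587--612.

\bibitem{AGW}
C.~Arias, A.~R.~Gover and A.~Waldron,
\emph{Conformal geometry of embedded manifolds with boundary from universal
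holographic formul\ae}, arXiv:1906.01731.

\bibitem{Branson}
T.~P.~Branson,
\emph{Sharp inequalities, the functional determinant, and the complementary
series}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3671--3742.

\bibitem{CGK}
J.~S.~Case, C.~R.~Graham and T.-M.~Kuo,
\emph{Extrinsic GJMS operators for submanifolds}, arXiv:2306.11294.

\bibitem{CKLTY}
J.~S.~Case, A.~Khaitan, Y.-J.~Lin, A.~J.~Tyrrell and W.~Yuan,
\emph{Computing renormalized curvature integrals on Poincar\'e--Einstein
manifolds}, arXiv:2404.11319.

\bibitem{CKLTY2}
J.~S.~Case, A.~Khaitan, Y.-J.~Lin, A.~J.~Tyrrell and W.~Yuan,
\emph{Local and global conformal invariants of submanifolds},
arXiv:2604.08372.

\bibitem{CMY}
S.-Y.~A.~Chang, S.~E.~McKeown and P.~Yang,
\emph{Scattering on singular Yamabe spaces}, arXiv:2109.02014.

\bibitem{CQ}
S.-Y.~A.~Chang and J.~Qing,
\emph{The zeta functional determinants on manifolds with boundary. I. The
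formula}, J. Funct. Anal. \textbf{147} (1997), 327--362.

\bibitem{FG}
C.~Fefferman and C.~R.~Graham,
\emph{$Q$-curvature and Poincar\'e metrics}, Math. Res. Lett. \textbf{9}
(2002), 139--151.

\bibitem{GW}
A.~R.~Gover and A.~Waldron,
\emph{Boundary calculus for conformally compact manifolds}, Indiana Univ.
Math. J. \textbf{63} (2014), 119--163.

\bibitem{GWvol}
A.~R.~Gover and A.~Waldron,
\emph{Renormalized volume}, Comm. Math. Phys. \textbf{354} (2017),
1205--1244.

\bibitem{GWbdy}
A.~R.~Gover and A.~Waldron,
\emph{Renormalized volumes with boundary}, arXiv:1611.08345.

\bibitem{Graham}
C.~R.~Graham,
\emph{Volume renormalization for singular Yamabe metrics}, Proc. Amer.
Math. Soc. \textbf{145} (2017), 1781--1792.

\bibitem{GrW}
C.~R.~Graham and E.~Witten,
\emph{Conformal anomaly of submanifold observables in AdS/CFT
correspondence}, Nuclear Phys. B \textbf{546} (1999), 52--64.

\bibitem{GZ}
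C.~R.~Graham and M.~Zworski,
\emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152}
(2003), 89--118.

\bibitem{JO}
A.~Juhl and B.~{\O}rsted,
\emph{Residue families, singular Yamabe problems and extrinsic conformal
Laplacians}, arXiv:2101.09027.

\end{thebibliography}

\end{document}
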